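# Asymmetry at the LHC without parton distributions: crossing points and the charges of an anomalous $U(1)'$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charges of a $Z'$ are normally extracted from $pp\to e^+e^-$ by means of coefficients computed from parton distribution functions (PDFs). We show that this input can be eliminated. Divided by their continuum, all charge-odd mass spectra pass through one point and all charge-even spectra through another, whatever the cuts and the PDFs. At electroweak tree level both statements hold through next-to-leading order in QCD. In the minimal anomalous $U(1)'$ extension of the MSSM the first holds to all orders, up to a term of relative order $\alpha\alpha_s^2$. The continuum can be taken from the data, with an error that we give exactly and that vanishes for a weakly coupled $Z'$. We prove that the two points determine generic values of the three charges of this model up to an overall sign, and leave one consistency check. For a general family-universal $Z'$ they generically determine all four observable coupling products up to a finite ambiguity. We also replace the published fit of the on-peak asymmetries by a closed formula, which shows that these fix only ratios of charges.

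## 1. Introduction

Extra abelian gauge factors are common in grand unified and string models [1]. In string models they may be anomalous, with gauge invariance restored by the Green–Schwarz mechanism. The minimal anomalous $U(1)'$ extension of the MSSM (MiAUMSSM) [2] has three free charges, which have to be measured.

The forward-backward asymmetry is a classic tool for this purpose [3]. Fucito, Mammarella and Ricci Pacifici [4] computed four on-peak asymmetries of the MiAUMSSM at Born level, for one mass and one PDF set, and fitted each by a ratio of quartic polynomials in the charges. They proposed to solve three of the resulting equations and to use the fourth as a check. They also warned that their results depend strongly on the PDFs.

The more general analyses share this dependence. Rapidity ratios separate up from down quarks [5], and the peak measures four combinations of couplings [6, 7]. Interference with the photon and the $Z$ [8, 9] gives access to relative signs. The closest work to ours is that of Li, Petriello and Quackenbush [10], who fit the four independent products of quark and lepton couplings to on- and off-peak bins at next-to-leading order (NLO). These extractions all use coefficients calculated from PDFs, as do the weighted observables of [11]. At high mass the PDFs are a serious source of uncertainty, notably for the asymmetry [12, 13].

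In this paper we show that the same couplings can be determined with the parton luminosities left unknown. The method rests on two points at which the spectra for all cuts cross. Such points are familiar from the spectroscopy of two-component mixtures, where they are called isosbestic [14]. We also borrow the idea of using the zero of an asymmetry to remove hadronic input from $B$ decays [15], and the factorized line shape from Fano [16]. In $Z'$ physics, an approximate focus point of lepton $p_T$ spectra was used to constrain the width [17], and interference zeros were related to masses and couplings in [18]. To our knowledge the crossing points found here, and their inversion, are new.

Section 2 recalls the model and Section 3 defines the observables. Section 4 contains the results. The longer derivations are in the appendices.

## 2. Model definition

We write $Q=Q_Q$, $L=Q_L$ and $H=Q_{H_u}$ for the free charges. Gauge invariance of the superpotential fixes the others [2, 4], as in Table 1.

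| | $u_L,\ d_L$ | $u_R$ | $d_R$ | $\nu_L,\ e_L$ | $e_R$ |
|---|---|---|---|---|---|
| $U(1)'$ | $Q$ | $Q+H$ | $Q-H$ | $L$ | $L-H$ |

*Table 1. Charges of the chiral fermions, equal for the three families.*

Only the products with the gauge coupling $g_0$ are physical, and $Z'\to-Z'$ reverses their common sign. To determine the charges therefore means to determine $\pm g_0(Q,L,H)$.

Let $M$ and $\Gamma$ be the mass and width of the $Z'$, and $s$ the squared dilepton mass. The propagator, multiplied by $s$, is

$$\chi=\frac1{x+i\gamma},\qquad x=1-\frac{M^2}{s},\qquad \gamma=\frac\Gamma M. \tag{1}$$

We treat $M$ and $\Gamma$ as measured, so that decays into superpartners are allowed.

Let $q=u,d$ label the quark type, with electric charge $e_q$ and $\tau_u=-\tau_d=1$. The standard model (SM) enters through

$$\epsilon=1-4s_W^2,\qquad \lambda=16s_W^2c_W^2(1-\mu),\qquad g_*^2=e^2/\lambda,$$
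$$U_q=-\tau_q+4e_qs_W^2,\qquad V_q=-\lambda e_q+\epsilon U_q,\qquad \beta_q=V_q+\epsilon U_q. \tag{2}$$

Here $s_W^2=0.231$ and $\mu=M_Z^2/s$. We evaluate $\mu$ at $s=M^2$, which neglects terms of order $xM_Z^2/M^2$. For $H\neq0$ we trade the charges for

$$w=\frac{g_0^2H^2}{4g_*^2},\qquad t=\frac{2L}{H}-1,\qquad r=\frac{2Q}{H}, \tag{3}$$

and we put $r_q=r+\tau_q$. Knowing $(w,t,r)$ is the same as knowing $\pm g_0(Q,L,H)$. By weak coupling we mean $w\to0$ at fixed $t$, $r$ and $\gamma/w$.

As in [4], we consider tree-level $s$-channel exchange of the photon, $Z$ and $Z'$, without $Z$–$Z'$ mixing. We neglect the lepton mass and the $Z$ width.

## 3. Asymmetry definition

A *selection* is a real weight $\omega$ depending on the two lepton momenta and invariant under reflection in a plane containing the beams. It is *even* ($+$) or *odd* ($-$) according to its behaviour when the $e^-$ and $e^+$ momenta are exchanged. Its spectrum $N(x)$ is the cross section weighted by $\omega$, differential in $x$.

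An asymmetry is the ratio of an odd spectrum to an even one. The four definitions used in [4] correspond to

$$A_{RFB}:\quad \omega^+=\theta(|Y|-Y^{cut}),\qquad \omega^-=\omega^+\,\mathrm{sgn}(|Y_{e^-}|-|Y_{e^+}|),$$
$$A_C:\quad \omega^\pm=\theta(Y_C-|Y_{e^-}|)\pm\theta(Y_C-|Y_{e^+}|),$$

where $Y$ is the rapidity of the pair. For $A_O$ the cut on $Y$ is replaced by one on $p_z$. For $A_E$ the inequalities in $A_C$ are reversed.

In Appendix A we show that every selection of parity $\pm$ has

$$N(x)=\sum_{q=u,d}\rho_q(x)\,G_q^\pm(x),\qquad G_q^\pm=B_q^\pm+\frac{I_q^\pm x+P_q^\pm}{x^2+\gamma^2}. \tag{4}$$

The functions $\rho_q$ contain the PDFs, the cuts and the QCD corrections. They do not depend on the $Z'$ couplings, and we shall not need their values. The continuum, interference and peak coefficients are

$$\begin{aligned}
B_q^+&=V_q^2+U_q^2+1+\epsilon^2, & B_q^-&=-2\tau_q\beta_q,\\
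I_q^+&=2w\,[\,r_q(tV_q+U_q)+\epsilon t+1\,], & I_q^-&=-2\tau_qw\,[\,V_q+tU_q+(t+\epsilon)r_q\,],\\
P_q^+&=w^2(1+t^2)(1+r_q^2), & P_q^-&=-4\tau_qw^2\,t\,r_q .
\end{aligned}\tag{5}$$

Equation (4) holds through NLO in QCD, and for the massless non-singlet terms at every order. For odd selections in the MiAUMSSM it holds at every order including the singlet terms, apart from an absorptive correction of relative order $\alpha\alpha_s^2$.

For quantities carrying a flavour index we write

$$\delta X=X_u-X_d,\qquad [X,Y]=X_uY_d-X_dY_u .$$

## 4. Asymmetry calculation

### 4.1 Dependence on the charges

We begin with the window $|\sqrt s-M|<3\Gamma$ of [4], which is $|x|<6\gamma$ up to $O(\gamma^2)$. At weak coupling, integrating (4) gives

$$\int N\,dx=\frac{2\arctan6}{\gamma}\sum_q\rho_q(0)\Big(P_q+\frac{6\gamma^2}{\arctan6}B_q\Big)+O(w^2). \tag{6}$$

For decays into massless SM fermions,

$$\gamma=\frac{3g_0^2W}{8\pi},\qquad W=4Q^2+L^2+\tfrac73H^2-\tfrac23HL .$$

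Inserting (3) and (5), every on-peak asymmetry becomes

$$A=\mathcal D\,\frac{H^2(H-2L)(H+2d_-Q)+\nu_-W^2}{(H^2-2HL+2L^2)(H^2+2d_+HQ+2Q^2)+\nu_+W^2}+O(w). \tag{7}$$

With $\rho_q^\pm$ evaluated at $x=0$, the constants are

$$\mathcal D=\frac{\rho_u^-+\rho_d^-}{\rho_u^++\rho_d^+},\qquad d_\pm=\frac{\rho_u^\pm-\rho_d^\pm}{\rho_u^\pm+\rho_d^\pm},$$
$$\nu_\pm=\frac{3}{\arctan6}\Big(\frac{3g_*^2}{4\pi}\Big)^2\big[(1+d_\pm)B_u^\pm+(1-d_\pm)B_d^\pm\big]. \tag{8}$$

Three hadronic numbers thus replace the 43 fitted coefficients per asymmetry of [4]. The two are compared in Appendix C. Without the small $W^2$ terms, (7) is the peak parametrization of [7] specialized to this model.

The leading term of (7) is unchanged when all charges are rescaled. Hence no set of on-peak asymmetries determines the three charges at this order, even with perfect PDFs. In addition, the coefficients $P_q^\pm$ are invariant under

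$$(w,t,r)\to(w|t|,\,1/t,\,r), \tag{9}$$

which is an instance of the sign degeneracy discussed in [10]. The line shape removes both ambiguities.

### 4.2 Crossing points

Let $N^0=\sum_q\rho_qB_q$ be the continuum of a selection, assumed nonzero, and let $\phi=\rho_uB_u/N^0$ be its up-quark fraction. Put $b_q=I_q/B_q$ and $p_q=P_q/B_q$. Then (4) reads

$$\frac N{N^0}=1+\frac{b\,x+p}{x^2+\gamma^2},\qquad (b,p)=\phi\,(b_u,p_u)+(1-\phi)\,(b_d,p_d). \tag{10}$$

Changing the cuts, the PDFs or the collider energy changes only $\phi(x)$. The pair $(b,p)$ therefore stays on a fixed straight line. If $[B^\pm,I^\pm]\ne0$, this line is

$$p+b\,x_\pm=c_\pm,\qquad x_\pm=-\frac{[B^\pm,P^\pm]}{[B^\pm,I^\pm]},\qquad c_\pm=\frac{[P^\pm,I^\pm]}{[B^\pm,I^\pm]}. \tag{11}$$

Indeed, these values solve the two equations $P_q+x_\pm I_q=c_\pm B_q$. Setting $x=x_\pm$ in (10) gives the first result.

**Result 1.** *For every selection of parity $\pm$ and arbitrary functions $\rho_q(x)$,*

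$$\frac{N(x_\pm)}{N^0(x_\pm)}=1+\frac{c_\pm}{x_\pm^2+\gamma^2}. \tag{12}$$

No expansion in the width or in $w$ is involved. In particular, the normalized numerators of $A_{RFB}$, $A_O$, $A_C$ and $A_E$ meet at one point, and their normalized denominators at another. If $x_\pm$ lies outside the accessible mass range, the sum rule (11) still holds, and it is all that we use below.

For the odd point, $[V,U]=-\lambda/3$ gives

$$x_-=-\frac{2wtD}{(t+\epsilon)D-(t-\epsilon)\lambda/3},\qquad D=\beta_u(r-1)-\beta_d(r+1). \tag{13}$$

Table 2 evaluates (11) for the two benchmarks of [4] and for the image of the first under (9).

| $(H,Q,L)$ | $x_-/w_0$ | $c_-/w_0^2$ | $x_+/w_0$ | $c_+/w_0^2$ |
|---|---|---|---|---|
| $(\frac12,\frac34,1)$ | −1.756 | −3.99 | 0.899 | 26.35 |
| $\sqrt3\,(\frac12,\frac34,\frac13)$ | −4.552 | −15.19 | 1.326 | 29.97 |
| $(\frac12,\frac12,\frac12)$ | −1.603 | −2.32 | 0.541 | 2.82 |

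*Table 2. Crossing points for $\mu=0$. The unit $w_0=g_0^2/16g_*^2$ is 0.0181 for $g_0=0.1$ and $\alpha=1/128$. The first two rows have identical peak coefficients.*

For example, take the first row, the width of Section 4.1 and $M=1.5$ TeV. Every odd spectrum then equals $-0.27$ times its SM value at $\sqrt s=1477$ GeV.

### 4.3 Normalization from the data

Computing $N^0$ would bring the PDFs back. Instead, we write the measured spectrum as a smooth factor times a resonant one:

$$N(x)=F(x)\Big(1+\frac{\hat b\,x+\hat p}{x^2+\gamma^2}\Big)=F(x)\,\frac{(x-x_1)(x-x_2)}{x^2+\gamma^2}. \tag{14}$$

This decomposition is well defined under the following assumptions:

- The $\rho_q$ are analytic and $N^0\ne0$ in a disc $|x|\le X$.
- On the boundary of the disc, $|\gamma^2+bx+p|<X^2$.

The second condition always holds at weak enough coupling. By Rouché's theorem, $(x^2+\gamma^2)N$ has exactly two zeros $x_1,x_2$ in the disc. So (14) holds for a unique analytic $F$ without zeros, and

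$$\hat b=-(x_1+x_2),\qquad \hat p=x_1x_2-\gamma^2$$

are properties of the measured spectrum alone.

**Result 2.** *The zeros obey*

$$(1+\eta)\,(x_1-x_\pm)(x_2-x_\pm)=x_\pm^2+\gamma^2+c_\pm,\qquad \eta=(b_u-b_d)\,\frac{\phi(x_1)-\phi(x_2)}{x_1-x_2}. \tag{15}$$

To prove this, combine (10) and (11) into

$$(x^2+\gamma^2)\,N/N^0=x^2+\gamma^2+c_\pm+(x-x_\pm)\,b(x).$$

Replace $b(x)$ by the linear function that agrees with it at $x_1$ and $x_2$, or by its tangent if they coincide. This function has slope $\eta$. The right-hand side becomes a polynomial with $x^2$ coefficient $1+\eta$ which vanishes at $x_1$ and $x_2$. It therefore equals $(1+\eta)(x-x_1)(x-x_2)$. Evaluating it at $x_\pm$ gives (15).

For $\eta=0$, equation (15) is exactly the sum rule $\hat p+\hat b\,x_\pm=c_\pm$. The normalization of the luminosity, its steep fall with mass and the value of the up-quark fraction have all dropped out. Only the slope of that fraction remains, and it is multiplied by the $Z'$ coupling:

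$$|\eta|\le|b_u-b_d|\,\max_{[x_1,x_2]}|\phi'|=O(w). \tag{16}$$

If an asymmetry changes sign twice, $x_1$ and $x_2$ are simply the points where it vanishes, and (15) needs no analyticity assumption. In this case, if $\rho_u/\rho_d>0$, we have $|\phi'|\le\frac14|d\ln(\rho_u/\rho_d)/dx|$. For the first row of Table 2 this gives $|\eta|\le0.062\max|d\ln(\rho_u/\rho_d)/dx|$.

Now take two selections of equal parity with different values of $\phi(0)$, such as a central and a forward rapidity bin. At weak coupling $x_{1,2}=O(w)$, and the polynomial above gives $\hat b=b(0)+O(w^2)$ and $\hat p=p(0)+O(w^3)$. The line through the two measured pairs $(\hat b,\hat p)$ then yields $x_\pm$ and $c_\pm$ with relative error $O(w)$. The error is zero at any coupling for which (14) holds if both fractions are independent of the mass.

### 4.4 Extraction of the charges

We now invert (11). Suppose $x_-\ne0$, and define the measured ratios and two unknowns

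$$\kappa=\frac{c_-}{x_-^2},\qquad \kappa_+=\frac{c_+}{x_+^2},\qquad \xi=\frac{x_+}{x_-};\qquad y=\frac w{x_-},\qquad v=ty .$$

The odd equations $P^-_q+x_-I^-_q=c_-B^-_q$ become

$$r_q\,\Delta=(\kappa-y)V_q+(\kappa\epsilon-v)U_q,\qquad \Delta=2vy+v+\epsilon y. \tag{17}$$

Subtracting them and using $r_u-r_d=2$, we find

$$v=\frac{\kappa\,\delta\beta-(2\epsilon+\delta V)\,y}{4y+2+\delta U}. \tag{18}$$

The odd point thus expresses all three parameters as rational functions of $y$. The even point imposes, for $q=u,d$,

$$(v^2+y^2)(1+r_q^2)+2\xi\,[\,r_q(vV_q+yU_q)+\epsilon v+y\,]=\kappa_+\xi^2B_q^+ . \tag{19}$$

After inserting (17) and (18) and clearing denominators, these are two polynomial equations of degree eight in $y$. A common root gives $w=yx_-$, $t=v/y$ and $r=r_u-1$.

**Result 3.** *Let $M\ge1$ TeV. Then $w$, $t$ and $r$ are rational functions of $(x_-,c_-,x_+,c_+)$. For charges outside a proper algebraic subset, the only charges with the same crossing points are $\pm g_0(Q,L,H)$. The four coordinates satisfy one polynomial relation.*

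The proof is in Appendix B. We have not determined the exceptional subset, but for given data any second solution can be found from (17)–(19).

This carries out the programme of [4], three charges and one check, with no PDF input up to the correction (16). The check is that the two equations (19) have a common root. The result also fixes $|g_0(3Q+L)|$, which measures the mixed $SU(2)_L^2\,U(1)'$ anomaly. For generic charges, the dilepton spectra alone thus show that the fermion assignment is anomalous.

### 4.5 Number of events

The method needs selections with different $\phi$, and these exist. Equation (19) of [7] gives NLO luminosities for $M=1.5$ TeV at the 14 TeV LHC, in the bins $|Y|<0.8$ and $|Y|>0.8$. They correspond to $\phi\simeq0.73$ and $0.82$ for the rate, and to $\phi\simeq0.80$ and $0.83$ for the forward-backward difference.

These differences are small. Errors on $(\hat b,\hat p)$, including the effect of $\eta$, are amplified in $(x_\pm,c_\pm)$ by the inverse of the difference. Moreover, $\hat b$ is measured in the sparsely populated tails of the resonance. The method will therefore need many more events than a fit that trusts the PDFs, and we make no claim about the luminosity required. No $Z'$ has been observed [19], and Table 2 serves only for comparison with [4].

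### 4.6 Comparison with other models: LRM and SSM

The couplings of the left-right model (LRM) listed in [4] are those of the MiAUMSSM at

$$H=\alpha_{LR},\qquad L=\frac1{\alpha_{LR}},\qquad Q=-\frac1{3\alpha_{LR}},\qquad g_0=\frac e{2c_W}.$$

Contrary to a remark in [4], the two sets of couplings can thus be matched. The LRM lies on the plane $3Q+L=0$, and Result 3 separates a generic MiAUMSSM from it.

The sequential standard model (SSM) is not of this form, because it couples differently to $u_L$ and $d_L$. Equations (4) and (5) still apply, with $t=\epsilon$, $r_q=U_q$ and $w=1-\mu$. One finds $P_q^--wI_q^-=-w^2B_q^-$, so that $x_-=-w$ and $c_-=-w^2$. All asymmetries then nearly vanish at $s\simeq M^2/2$. This is a check on (12), since at that mass the $Z'$ cancels the $Z$ and only the photon is left.

### 4.7 General case

Consider any $Z'$ with real family-universal couplings $q_L,u_R,d_R,e_L,e_R$, where $q_L$ is common to $u_L$ and $d_L$. The amplitude depends on the six products of a quark coupling and a lepton coupling, of which four are independent [10]. Equation (4) holds through NLO, and so do Results 1 and 2.

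**Result 4.** *For generic couplings, the two crossing points determine the four independent products up to at most 48 possibilities. If the $\rho_q$ are unrestricted, the spectra contain no further information on the couplings, apart from the measured width.*

The first statement is proved in Appendix B. For the second, take two models with the same mass, width and crossing points. Their pairs $(b_q,p_q)$ and $(\tilde b_q,\tilde p_q)$ lie on the same line (11). Given $\phi(x)$, define $\tilde\phi(x)$ by

$$\tilde\phi\,\tilde b_u+(1-\tilde\phi)\,\tilde b_d=\phi\,b_u+(1-\phi)\,b_d .$$

With the same $N^0$, equation (10) gives identical spectra. Only information on the $\rho_q$, such as their signs or rough values, can separate the two models.

## 5. Conclusion

We have shown that the couplings of a $Z'$ are encoded in two crossing points of its dilepton spectra, which depend on neither the cuts nor the PDFs. When the continuum is taken from the data, the only hadronic quantity left is the mass slope of the up-quark fraction. Its effect is given exactly by (15) and is suppressed by the $Z'$ coupling.

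In the MiAUMSSM the two points fix generic charges uniquely and test the model, whereas the on-peak asymmetries fix only ratios. For a general family-universal $Z'$ they fix, up to a finite ambiguity, the same four products as the PDF-based fit of [10].

These are analytic statements about what the spectra determine. A real measurement would also have to include electroweak corrections, photon-induced and other backgrounds, and the mass resolution. We have not studied these effects or the statistical reach.

## Appendix A. Cross section

Let $k,j=\pm1$ be the quark and lepton chiralities, with $+1$ for left-handed. In units of $g_*^2/s$, the coefficient of the product of the two chiral currents is

$$\mathcal M^q_{kj}=V_q+jU_q-k\tau_q(\epsilon+j)+z^q_{kj}\,\chi . \tag{A.1}$$

Here $g_*^2z^q_{kj}$ is the product of the $Z'$ couplings. Table 1 gives $z^q_{kj}=w(r_q-k\tau_q)(t+j)$. Define

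$$G_q^+=\tfrac14\sum_{k,j}|\mathcal M^q_{kj}|^2,\qquad G_q^-=\tfrac14\sum_{k,j}kj\,|\mathcal M^q_{kj}|^2 .$$

Since $\mathrm{Re}\,\chi=x/(x^2+\gamma^2)$ and $|\chi|^2=1/(x^2+\gamma^2)$, expanding the squares gives (5).

We use the standard decomposition into leptonic and hadronic tensors; see for example [20]. For any basis $J_m$ of quark currents, with coefficients $C^j_m$,

$$N=\sum_j\sum_{m,n}C^j_m\,C^{j*}_n\,h^j_{mn}. \tag{A.2}$$

The Hermitian matrix $h^j$ is the hadronic tensor of $J_m$ and $J_n$, contracted with the leptonic tensor and integrated with the weight $\omega$. It has two symmetries.

1. Exchanging the lepton momenta reverses the antisymmetric part of the leptonic tensor, and so does $j\to-j$. Hence $h^{-j}=\pm h^j$ for a selection of parity $\pm$.
2. Reflection in a plane containing the beams preserves QCD, the unpolarized initial state and $\omega$. Hence $h$ is unchanged when $j$ and all quark chiralities are reversed together.

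**Non-singlet terms.** Take the chiral currents $m=(q,k)$, summed over families. If both currents in a cut diagram lie on the same massless quark line, conservation of flavour and chirality makes $h$ diagonal. By the two symmetries, its entries for a given $q$ are all equal for an even selection and proportional to $kj$ for an odd one. This is (4), for arbitrary $z^q_{kj}$. Diagrams with the currents on different quark lines, or on a top line, first appear at order $\alpha_s^2$ [6, 21].

**Odd selections at all orders.** In the MiAUMSSM, (A.1) has the form $\mathcal M^q_{kj}=C^j_q-k\tau_qC^j_0$, where

$$C_q^j=V_q+jU_q+wr_q(t+j)\chi,\qquad C_0^j=\epsilon+j+w(t+j)\chi .$$

Only three currents occur: the up-type and down-type vector currents, and one axial current, labelled 0, which is shared by the $Z$ and the $Z'$.

The second symmetry now reads $h^{-j}_{mn}=\pi_m\pi_nh^j_{mn}$, with $\pi_u=\pi_d=1$ and $\pi_0=-1$. For an odd selection the first symmetry then leaves only the entries $h_{q0}$ and their conjugates:

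$$N=2\,\mathrm{Re}\sum_qh^{+1}_{q0}\sum_jj\,C^j_qC^{j*}_0 .$$

Direct multiplication gives

$$\sum_jj\,C_q^jC_0^{j*}=-\tau_qG_q^--2i\gamma w\,\frac{(t+\epsilon)r_q-V_q-tU_q}{x^2+\gamma^2}. \tag{A.3}$$

The real part of $h_{q0}$ yields (4), with $\rho_q=-2\tau_q\,\mathrm{Re}\,h^{+1}_{q0}$. This step uses neither factorization nor massless quarks.

The imaginary part adds a term of relative size $(\gamma/w)\,\mathrm{Im}\,h_{q0}/\mathrm{Re}\,h_{q0}$ to the peak. The non-singlet part of $h_{q0}$ is real, being a difference of diagonal entries in the chiral basis, so $\mathrm{Im}\,h_{q0}=O(\alpha_s^2)$. At fixed charge ratios $\gamma/w=O(g_*^2/\pi)=O(\alpha)$. The extra term is thus of relative order $\alpha\alpha_s^2$.

## Appendix B. Details on the extraction

### B.1 Proof of Result 3

We treat $w,t,r$ as independent variables. The idea is to find a point of the curve (18) that is distinguished from all others by its values of $\xi$ and $\kappa_+$. From step 2 on, $B,I,P$ denote the even coefficients, so that

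$$\kappa_+=\frac{[P,I]\,[B,I]}{[B,P]^2}. \tag{B.1}$$

This function depends only on $t$ and $r$. At $\mu=0$,

$$\epsilon=0.076,\quad U=(-0.384,\ 0.692),\quad V=(-1.924,\ 1),\quad B^+=(4.855,\ 2.485).$$

For $M\ge1$ TeV we have $\mu<0.01$. Then $V_u$ and $V_d$ differ from these values by less than 0.02 and 0.01, respectively. None of $\delta U$, $\delta V$, $\delta\beta$, $\delta B^+$ and $[V,U]$ vanishes.

**Step 1: reduction to one variable.** By (13),

$$y=-\frac{t+\epsilon}{2t}+\frac{(t-\epsilon)\lambda}{6tD},\qquad \Delta=\frac{y\,(t-\epsilon)\lambda}{3D}.$$

So $y$ is not constant and $\Delta$ is not identically zero, and the divisions in (17) and (18) are legitimate. It follows that $\mathbb R(w,t,r)=\mathbb R(x_-,\kappa,y)$. In particular, $x_-$, $\kappa$ and $y$ are algebraically independent.

The ratios $\xi$ and $\kappa_+$ do not depend on $w$, so they are rational functions of $\kappa$ and $y$. It remains to show that $y\in\mathbb R(\kappa,\xi,\kappa_+)$.

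Let $K$ be the algebraic closure of $\mathbb C(\kappa)$, and regard $y$ as the coordinate on the projective line over $K$. At least one of $y,v,r$ has a pole at each of the following points, and all three are finite elsewhere:

- the point $y_0=-(2+\delta U)/4$;
- the point $y=\infty$;
- the zeros of $\Delta$.

**Step 2: the points $y_0$ and $\infty$.** At $y_0$ the numerator of (18) is nonzero, because $\kappa$ is transcendental. Thus $v$ and $t$ have simple poles, and (17) gives $r_q=2U_q/\delta U$.

At $y=\infty$ the value of $v$ is finite. Thus $t=0$, and (17) gives $r_q=2V_q/\delta V$.

For $\mu=0$ the coefficients (5) at these points are as follows.

| point | interference $(u,d)$ | peak $(u,d)$ |
|---|---|---|
| $y_0$ | $I/2wt=(-1.297,\ -1.210)$ | $P/w^2t^2=(1.509,\ 2.654)$ |
| $\infty$ | $I/2w=(0.495,\ 0.527)$ | $P/w^2=(2.732,\ 1.468)$ |

With these normalizations, at $y_0$,

$$[P,I]=-1.83+3.44>0,\qquad [B,I]=-5.88+3.22<0,\qquad [B,P]=12.89-3.75>0 .$$

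At $y=\infty$,

$$[P,I]=1.44-0.73>0,\qquad [B,I]=2.56-1.23>0 .$$

For $\mu<0.01$, the table entries and $B_q$ change by less than 2%. The two terms in each bracket differ by a factor of at least 1.8, so all five signs persist.

Therefore $\xi=-[B,P]/(x_-[B,I])$, which near $y_0$ behaves as a nonzero constant times $v$, has a simple pole there. The value $\kappa_+(y_0)$ is a negative real number. At $y=\infty$ the value of $\kappa_+$ is positive or infinite.

**Step 3: the zeros of $\Delta$.** At such a point $y\neq0$ and $v\ne0$. Otherwise both would vanish, and (18) would give $\kappa=0$.

The right-hand sides of (17) cannot both vanish. Since $[V,U]\neq0$, that would require $y=\kappa$ and $v=\kappa\epsilon$, whence $\Delta=2\epsilon\kappa(\kappa+1)\ne0$. So $r$ has a pole.

The condition $\Delta=0$ gives $y=-(t+\epsilon)/2t$, and (18) then gives

$$\kappa\,\delta\beta=-\frac{(t+\epsilon)(\delta V+t\,\delta U)}{2t}.$$

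Hence the value of $t$ at this point is transcendental over $\mathbb C$. Taking $r\to\infty$ in (B.1), we obtain

$$\kappa_+=J(t)\equiv-\frac{4\,(t\,\delta V+\delta U)\,[B,\,tV+U]}{(1+t^2)\,(\delta B)^2}. \tag{B.2}$$

The function $J$ vanishes at $t=-\delta U/\delta V$. It does not vanish identically, since $V$ and $U$ are linearly independent. It is therefore not constant, and its value at a transcendental $t$ is transcendental. In particular it differs from $\kappa_+(y_0)$.

**Step 4: the other poles of $\xi$.** At these points $y,v,r$ are finite. Dividing (19) by $\xi^2$ shows that $\kappa_+=0$ there.

**Step 5: the degree.** By Lüroth's theorem, $K(\xi,\kappa_+)=K(f)$ for some rational function $f(y)$. Any point with the same value of $f$ as $y_0$ has $\xi=\infty$ and $\kappa_+=\kappa_+(y_0)$. By steps 2–4, the only such point is $y_0$. It has multiplicity one, because $\xi$ is a function of $f$ and has a simple pole there. Thus $f$ has degree one, and $y\in K(\xi,\kappa_+)$.

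An identity $y\,S_1(\xi,\kappa_+)=S_2(\xi,\kappa_+)$ is a linear system over $\mathbb R(\kappa)$ for the coefficients of the polynomials $S_1$ and $S_2$. It has a solution with $S_1(\xi,\kappa_+)\ne0$ over $K$, so it has one over $\mathbb R(\kappa)$. This proves that $w,t,r$ are rational functions of the four coordinates.

**Step 6: uniqueness.** The map from $(w,t,r)$ to the four coordinates is injective outside the set $Z$ where a denominator of its rational inverse vanishes. Its image therefore has dimension three. The closure of the image is an irreducible hypersurface in four dimensions, which is the stated polynomial relation.

The set $Z$ has dimension at most two, and so does the closure of its image. The parameters mapped into that closure lie in a proper algebraic subset. Outside this subset no second solution with $H\neq0$ exists. Finally, $H=0$ gives $P_q^-=0$ and hence $x_-=0$ whenever $x_-$ is defined, which is not a generic value. ∎

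### B.2 Proof of the first part of Result 4

Normalize the quark couplings so that $q_L=1$, and write the lepton factor of $z^q_{kj}$ as $l_V+jl_A$. We show that the Jacobian of

$$(u_R,d_R,l_V,l_A)\mapsto(x_-,c_-,x_+,c_+)$$

is nonzero at $u_R=d_R=1$ for generic $l_V,l_A$.

From (A.1), $P_q^-=(1-q_R^2)\,l_Vl_A$, where $q_R=u_R,d_R$. At the chosen point $P_q^-=0$ and $I_q^-=-2\tau_q(l_V+\epsilon l_A)$. The linear system $c_-B_q^--x_-I_q^-=P_q^-$ has determinant proportional to $(l_V+\epsilon l_A)\,\delta\beta\ne0$, so $x_-=c_-=0$. Differentiating it gives

$$B_q^-\,dc_--I_q^-\,dx_-=-2l_Vl_A\,dq_R .$$

Thus $(dx_-,dc_-)$ is an invertible linear function of the variations of $u_R$ and $d_R$, and does not involve $dl_V$ or $dl_A$.

At the same point $P_q^+=l_V^2+l_A^2$ and $I_q^+=2(l_VV_q+l_AU_q)$. Hence $x_+$ is nonzero and homogeneous of degree one in $(l_V,l_A)$. Also $c_+/x_+^2=J(l_V/l_A)$, with the nonconstant function $J$ of (B.2). So $(l_V,l_A)\mapsto(x_+,c_+)$ has rank two. The full Jacobian is block triangular and nonzero, and the generic fibre is finite.

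The products $z^q_{kj}$ form a $3\times2$ matrix of rank at most one. Such matrices form a variety of dimension four and degree three in $\mathbb C^6$. The conditions $P_q^\pm+x_\pm I_q^\pm=c_\pm B_q^\pm$ are four quadrics. By Bézout's inequality they have at most $3\cdot2^4=48$ isolated common zeros on this variety. ∎

## Appendix C. Coefficients of the polynomial fit

In [4], $a_{ijk}$ and $b_{ijk}$ are the fitted coefficients of $H^iQ^jL^k$ in the numerator and the denominator. For $A_{RFB}$ we take $a_{400},a_{310},a_{040}$ and $b_{400},b_{310},b_{040}$ from that fit. The form (7) then predicts the other 24 quartic coefficients. Table 3 shows sixteen of them. The remaining eight agree to within 0.009.

| | eq. (7) | fit [4] | | eq. (7) | fit [4] |
|---|---|---|---|---|---|
| $a_{301}$ | −1.9924 | −1.9934 | $b_{301}$ | −3.7939 | −3.7946 |
| $a_{211}$ | −1.7602 | −1.7597 | $b_{211}$ | −2.8001 | −2.7984 |
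| $a_{220}$ | 0.0182 | 0.0153 | $b_{220}$ | 3.8289 | 3.8269 |
| $a_{121}$ | −0.0052 | −0.0039 | $b_{121}$ | −7.5858 | −7.5882 |
| $a_{202}$ | 0.0050 | 0.0046 | $b_{202}$ | 3.7984 | 3.8004 |
| $a_{022}$ | 0.0078 | 0.0077 | $b_{022}$ | 7.5918 | 7.6032 |
| $a_{103}$ | −0.0013 | −0.0012 | $b_{112}$ | 2.8001 | 2.8003 |
| $a_{004}$ | 0.00098 | 0.00097 | $b_{004}$ | 0.00225 | 0.00223 |

*Table 3. The leading term of (7) compared with the published fit. The fit also absorbs the $O(w)$ terms, so exact agreement is not expected.*

Two of the six inputs are themselves predicted. With $\alpha=1/128$ and $\mu=0$, equation (8) gives $\nu_-=0.99\times10^{-3}$ and $\nu_+=1.19\times10^{-3}$. The fit corresponds to $0.98\times10^{-3}$ and $1.19\times10^{-3}$. Its $Q^4$ and $L^4$ terms, which cannot come from the couplings in the squared amplitude, are thus explained as SM continuum inside a window proportional to $\Gamma$.
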